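# A short proof of spectral continuity for Delone dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckus and Pogorzelski proved that the autocorrelation and the density of states converge whenever Delone dynamical systems converge to a uniquely ergodic one. We give a short elementary proof of their theorem in its full weighted form. Both assertions follow from one observation: an operator of finite range preserves bounded pointwise convergence of functions on converging point sets. Applying it to the constant function gives the autocorrelation, and applying it to the indicator of a point gives the density of states. A supplement shows that their approximation theorems for model sets need neither an iterated limit nor a smoothed window.

## 1. Previous work and what is new

The theorem in question consists of Theorems 1–3 and Corollaries 1–2 of [BP], in the numbering of the arXiv version. The original proof is the simplest earlier one I know of, and the recent account [Be, Remark 3.10] refers to it. It first shows that the invariant measures converge, and then treats the two quantities separately.

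- **Autocorrelation.** It constructs a measure on $G\times G$ and descends to the quotient by the diagonal. It then checks convergence on convolutions $f_1^**f_2$, so general test functions need a further density argument.
- **Density of states.** It builds a $*$-algebra of kernels, its representations and its $C^*$-completion. It extends kernels by Tietze's theorem and applies functional calculus in the completion. Independence of a cutoff function comes from a groupoid von Neumann algebra and noncommutative integration.

**What is new.** Lemma 3 below replaces both lines of argument. It concerns one operator acting on functions, so kernels never have to be multiplied or extended. The proof uses no operator algebra, groupoid or quotient measure, and it treats every test function directly. It also proves that both measures are well defined. No result of [BP] is used.

Section 3 is the entire proof. Section 4 is a supplement that strengthens the applications to model sets, [BP, Theorems 6.1 and 6.2].

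**Credit.** I keep the outline of [BP], which is to integrate continuous functions against converging measures. Lemma 1 is the standard compactness argument, also used there. Lemma 2 uses the same matching of nearby points as [BP, Lemma 3.5]. Formula (6) is the Palm formula for the autocorrelation; see [Go, BL] for abelian groups. Approximating by polynomials is a classical way to handle the density of states; see for example [LS, DPS].

## 2. Setting and statement

The abbreviation lcsc means locally compact, second countable and Hausdorff. The closed subsets of an lcsc space form a compact metrizable space in the Chabauty–Fell topology. In it, $Z_n\to Z$ if and only if the following hold [Fe; Br, Chapter 5]:

- **(F1)** every point of $Z$ is a limit of points $x_n\in Z_n$;
- **(F2)** every limit of points $x_n\in Z_n$ along a subsequence lies in $Z$.

Apart from this, the main proof uses only textbook analysis.

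**Point sets.** Let $G$ and $H$ be lcsc groups, with $G$ unimodular. Put $L=G\times H$, write $x=(x_G,x_H)$, and identify $G$ with $G\times\{e\}$. Fix an open identity neighbourhood $U\subset L$ and a compact set $K\subset L$.

Let $X$ be the space of $(U,K)$-Delone sets. These are the sets $D\subset L$ with at most one point in each $zU$ and at least one point in each $zK^{-1}$, for $z\in L$. Both conditions pass to limits, so $X$ is compact and metrizable. Left translations act on $X$ by homeomorphisms. Covering a compact set $Q\subset L$ by finitely many translates of $U$ gives
$$
\sup_{D\in X,\ z\in L}\#(D\cap zQ)<\infty. \tag{1}
$$

**Weights.** Fix a window function $v\in C_c(H)$ with $v\ge0$, and put
$$
w(x)=v(x_H),\qquad D^+=\{x\in D:w(x)>0\}.
$$
Thus $w(gx)=w(x)$ for $g\in G$. The Hilbert space $\ell^2(D^+,w)$ has inner product $\langle u,u'\rangle=\sum_x\overline{u(x)}u'(x)w(x)$. We write $1_x$ for the indicator of the point $x$. The unweighted theorem is the case $H=\{e\}$, $v=1$.

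**Operators.** A *kernel of finite type* is a bounded, jointly continuous function $a(x,D,y)$, defined for $D\in X$ and $x,y\in D^+$, such that:

- $a(gx,gD,gy)=a(x,D,y)$ for all $g\in G$;
- $a(x,D,y)=0$ unless $x_G^{-1}y_G$ lies in a fixed compact set $R=R^{-1}\subset G$.

The kernels of [BP] restrict to such kernels. The associated *operator of finite type* is
$$
(A_Du)(x)=\sum_{y\in D^+}a(x,D,y)\,u(y)\,w(y). \tag{2}
$$
By (1), the number of nonzero entries in each row and column is uniformly bounded. Hence $A_D$ is bounded, uniformly in $D$, on $\ell^\infty(D^+)$ and, by the Schur test, on $\ell^2(D^+,w)$.

A *random bounded operator* is a family $A=(A_D)_{D\in X}$ that is a limit of operators of finite type in the norm $\|A\|=\sup_D\|A_D\|_{\ell^2\to\ell^2}$. It is self-adjoint if every $A_D$ is.

**The two measures.** Let $\nu$ be a $G$-invariant probability measure on $X$. For $f\in C_c(G)$, put
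$$
f^*(g)=\overline{f(g^{-1})},\qquad \mathcal Pf(D)=\sum_{x\in D}f(x_G)w(x).
$$
The *autocorrelation* is the unique Radon measure $\gamma_\nu$ on $G$ such that
$$
\gamma_\nu(f_1^**f_2)=\int_X\overline{\mathcal Pf_1}\,\mathcal Pf_2\,d\nu
\qquad(f_1,f_2\in C_c(G)). \tag{3}
$$
Its existence and uniqueness are proved below.

Fix $\rho\in C_c(G)$ with $\rho\ge0$ and $\int\rho=1$. The *density of states* of a self-adjoint random bounded operator $A$ is the measure on $\mathbb R$ given by
$$
\eta^A_\nu(\phi)=\int_X\sum_{x\in D^+}\rho(x_G)\,\langle1_x,\phi(A_D)1_x\rangle\,d\nu(D). \tag{4}
$$

**Theorem 1** (Beckus–Pogorzelski). *Let $\Omega_n,\Omega\subset X$ be closed and $G$-invariant, with $\Omega_n\to\Omega$ in the Chabauty–Fell topology. Suppose that $\mu$ is the only $G$-invariant probability measure on $\Omega$. Let $\mu_n$ be any $G$-invariant probability measure on $\Omega_n$. Then $\mu_n\to\mu$ weakly, and:*

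**(A)** *$\gamma_{\mu_n}(f)\to\gamma_\mu(f)$ for every $f\in C_c(G)$;*

**(B)** *$\eta^A_{\mu_n}(\phi)\to\eta^A_\mu(\phi)$ for every self-adjoint random bounded operator $A$ and every $\phi\in C(\mathbb R)$.*

## 3. The proof

The first lemma is the abstract convergence principle, [BP, Theorem 1].

**Lemma 1.** *Let a group act by homeomorphisms on a compact metric space. Let $\mu_n$ be invariant probability measures carried by closed sets $\Omega_n\to\Omega$. If $\mu$ is the only invariant probability measure carried by $\Omega$, then $\mu_n\to\mu$ weakly.*

*Proof.* Put $\delta=\operatorname{dist}(\cdot,\Omega)$. Compactness and (F2) give $\mu_n(\delta)\le\max_{\Omega_n}\delta\to0$. So every weak limit point of $(\mu_n)$ is an invariant probability measure carried by $\{\delta=0\}=\Omega$, and hence equals $\mu$. The probability measures form a weakly compact set, so $\mu_n\to\mu$. ∎

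Now let $D_n\to D$ in $X$. For functions $u_n$ on $D_n^+$ and $u$ on $D^+$, write $u_n\rightsquigarrow u$ if they are uniformly bounded and
$$
u_n(x_n)\to u(x)\quad\text{whenever}\quad D_n^+\ni x_n\to x\in D^+.
$$
This relation respects linear combinations. We need two examples:

- The constant functions satisfy $\mathbf 1\rightsquigarrow\mathbf 1$.
- If $D_n^+\ni x_n\to x\in D^+$, then $1_{x_n}\rightsquigarrow1_x$.

For the second, let $D_n^+\ni y_n\to y\in D^+$. If $y\ne x$, then eventually $y_n\ne x_n$. If $y=x$, then eventually both $x_n$ and $y_n$ lie in $xU$, so they coincide.

**Lemma 2.** *Suppose that $u_n\rightsquigarrow u$ and that all these functions vanish outside $C\times H$, with $C\subset G$ compact. Then $\sum_{D_n^+}u_nw\to\sum_{D^+}uw$.*

*Proof.* Only points of $Q=C\times\operatorname{supp}v$ contribute. List $D\cap Q=\{x^1,\dots,x^m\}$, and use (F1) to choose $x^i_n\in D_n$ with $x_n^i\to x^i$. For large $n$ these $m$ points are distinct.

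For large $n$ they also include all of $D_n\cap Q$. Otherwise, by (F2), additional points $y_n\in D_n\cap Q$ would converge along a subsequence to some $x^i$. Then $x^iU$ would contain two points of $D_n$.

So each sum has $m$ terms, with terms of weight zero read as $0$. If $w(x^i)>0$, the $i$-th term converges by hypothesis. If $w(x^i)=0$, it tends to $0$, because $w$ is continuous and the $u_n$ are uniformly bounded. ∎

**Lemma 3.** *If $A$ is of finite type and $u_n\rightsquigarrow u$, then $A_{D_n}u_n\rightsquigarrow A_Du$.*

*Proof.* Uniform boundedness was noted after (2). Given $D_n^+\ni x_n\to x\in D^+$, apply Lemma 2 to
$$
a(x_n,D_n,\cdot)\,u_n\rightsquigarrow a(x,D,\cdot)\,u,
$$
with the compact set $C=\{x_G,(x_1)_G,(x_2)_G,\dots\}\,R$. ∎

**Proof of Theorem 1.** Let $E=\{(D,x):D\in X,\ x\in D^+\}\subset X\times L$. For $F$ in the space $C_b(E)$ of bounded continuous functions, put
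$$
M_\nu(F)=\int_X\sum_{x\in D^+}\rho(x_G)\,F(D,x)\,w(x)\,d\nu(D).
$$
The integrand is continuous on $X$ by Lemma 2, and $\mu_n\to\mu$ by Lemma 1. Hence
$$
M_{\mu_n}(F)\to M_\mu(F)\qquad\text{for all }F\in C_b(E). \tag{5}
$$
We show that (B) and (A) are both instances of (5).

*Proof of (B).* We have $\eta^A_\nu(\phi)=M_\nu(F)$ for
$$
F(D,x)=(\phi(A_D)1_x)(x).
$$
It suffices to show that $F\in C_b(E)$. Given $\varepsilon>0$, choose a polynomial $p$ with $|p-\phi|\le\varepsilon$ on $[-\|A\|,\|A\|]$. Then choose $B$ of finite type with $\|p(A)-p(B)\|\le\varepsilon$.

Every bounded operator $T$ on $\ell^2(D^+,w)$ satisfies
$$
|(T1_x)(x)|=|\langle1_x,T1_x\rangle|\,/\,\|1_x\|^2\le\|T\|.
$$
So $F$ is bounded and lies uniformly within $2\varepsilon$ of $(D,x)\mapsto(p(B_D)1_x)(x)$. The latter function is continuous, by repeated application of Lemma 3 to $1_{x_n}\rightsquigarrow1_x$. Thus $F\in C_b(E)$.

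*Proof of (A).* For $f\in C_c(G)$, apply Lemma 3 to $\mathbf 1\rightsquigarrow\mathbf 1$ with the kernel $f(x_G^{-1}y_G)$. It shows that
$$
F_f(D,x)=\sum_{y\in D}f(x_G^{-1}y_G)\,w(y)
$$
belongs to $C_b(E)$. So (A) follows from (5) and the formula
$$
\gamma_\nu(f)=M_\nu(F_f). \tag{6}
$$

The right side of (6) is a positive linear functional of $f$, hence a Radon measure. We check that it satisfies (3). For $f=f_1^**f_2$ we have $f(s^{-1}t)=\int_G\overline{f_1(g^{-1}s)}f_2(g^{-1}t)\,dg$. Therefore
$$
\begin{aligned}
M_\nu(F_f)
&=\int_G\int_X\sum_{x,y\in D}\rho(x_G)\,\overline{f_1(g^{-1}x_G)}\,f_2(g^{-1}y_G)\,w(x)w(y)\,d\nu\,dg\\
&=\int_G\int_X\sum_{x,y\in D}\rho(gx_G)\,\overline{f_1(x_G)}\,f_2(y_G)\,w(x)w(y)\,d\nu\,dg\\
&=\int_X\overline{\mathcal Pf_1}\,\mathcal Pf_2\,d\nu .
\end{aligned}
$$
The second line replaces $D$ by $gD$. The third uses $\int\rho(gx_G)\,dg=1$, which holds by unimodularity. Fubini's theorem applies because the integrands are continuous on $G\times X$, by Lemma 2, and compactly supported.

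Finally, (3) determines the measure. As $f_1^*$ runs through an approximate identity, $f_1^**f_2\to f_2$ uniformly, with supports in a fixed compact set. This proves the existence and uniqueness of $\gamma_\nu$, formula (6), and (A). ∎

**Remarks.**

1. The density of states does not depend on $\rho$. For $\phi\ge0$, the function $F$ in the proof of (B) is nonnegative and satisfies $F(gD,gx)=F(D,x)$. So $\rho\mapsto M_\nu(F)$ is a positive left-invariant functional on $C_c(G)$. By uniqueness of Haar measure, it is a multiple of $\int\rho$.
2. The proof does not use relative denseness, and it uses only the half (F2) of the convergence $\Omega_n\to\Omega$.

## 4. Supplement: model sets

In [BP, Theorems 6.1 and 6.2], the measures of a regular model set are obtained by an iterated limit. First the lattice converges, and then continuous windows decrease to the sharp one. We prove joint continuity in the lattice and the window.

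Formula (8) below is a version of the known correlation formulas for model sets [DM, BHP]. The use of continuity points in part (ii) is in the spirit of [KR].

**Lattices.** A subgroup $\Gamma\in X$ is a cocompact lattice, so $L$ and $H$ are unimodular. Let $m_\Gamma$ be the $L$-invariant probability measure on $\{z\Gamma:z\in L\}\subset X$. The quotient integral formula [DE] gives a constant $c_\Gamma>0$ such that
$$
\int\sum_{x\in\Lambda}\psi(x)\,dm_\Gamma(\Lambda)=c_\Gamma\int_L\psi \tag{7}
$$
for every nonnegative or integrable Borel function $\psi$.

**Windows and operators.** In this section a *window* is any bounded, compactly supported Borel function $v\ge0$ on $H$. For $\theta\in C_c(G)$, let $S_\theta$ be the operator (2) with kernel $\theta(x_G^{-1}y_G)w(x)w(y)$. Then $S_\theta^*=S_{\theta^*}$.

Fix a formally self-adjoint noncommutative polynomial $q$ in finitely many $S_\theta$. With trivial $H$ and $v=1$, it defines an operator on Delone sets in $G$. With a window $v$ on $H$, it defines the *lift* of that operator. This class includes the operators and lifts of [BP, Theorem 6.2].

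Define $\gamma_{\Gamma,v}$ and $\eta_{\Gamma,v}$ by (6) and (4), using $\nu=m_\Gamma$ and the lift of $q$. The integrands are measurable: in (6), and in (4) for polynomial $\phi$, they are countable sums of Borel functions of $z$. General $\phi$ follow by uniform approximation.

**Regular model sets.** Suppose that $\Gamma$ projects injectively to $G$ and densely to $H$. Let $W\subset H$ be nonempty, compact and the closure of its interior, with trivial stabilizer. Suppose that $\partial W$ is Haar-null and misses the projection of $\Gamma$. Then
$$
P=\{t_G:t\in\Gamma,\ t_H\in W\}
$$
is a *regular model set*. It is a Delone set, and its hull $\overline{\{gP:g\in G\}}$ carries exactly one invariant probability measure [BHP, Theorem 1.1]. As in [BP], this measure defines the autocorrelation $\gamma_P$ and the density of states $\eta_P$ of $q$. These facts are needed to state the result, and we use no others about the hull.

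**Theorem 2.**

**(i)** *Let $\Gamma_n\to\Gamma$ be subgroups in $X$. Let $v_n,v$ be uniformly bounded windows, supported in a common compact set, with $v_n\to v$ in $L^1(H)$. Then $\gamma_{\Gamma_n,v_n}\to\gamma_{\Gamma,v}$ and $\eta_{\Gamma_n,v_n}\to\eta_{\Gamma,v}$ vaguely.*

**(ii)** *For a regular model set, $\gamma_{\Gamma,1_W}=\gamma_P$ and $\eta_{\Gamma,1_W}=\eta_P$.*

Continuous windows decreasing to $1_W$ converge to it in $L^1$. Applying (i) twice and then (ii) therefore gives [BP, Theorems 6.1 and 6.2]. One may also take the two limits simultaneously, or simply keep $v_n=1_W$.

*Proof of (i).* We first show that $c_{\Gamma_n}\to c_\Gamma$. Choose $\kappa\in C_c(L)$ with $\kappa\ge0$, and $\kappa\ge1$ on $K^{-1}$. Put $\sigma_\Gamma(z)=\sum_{t\in\Gamma}\kappa(zt)$. Every coset $z\Gamma$ meets $K^{-1}$, so $\sigma_\Gamma\ge1$. Applying (7) to $\kappa/\sigma_\Gamma$ gives
$$
c_\Gamma^{-1}=\int_L\kappa/\sigma_\Gamma .
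$$
The same holds for each $\Gamma_n$. The unweighted Lemma 2, in the group $L$, gives $\sigma_{\Gamma_n}\to\sigma_\Gamma$ pointwise. Dominated convergence proves the claim.

Next let $k\ge0$, let $\Phi\in C_c(G^k)$, and let $r_0,\dots,r_k$ be positive integers. For $k=0$, $\Phi$ is a constant. Consider
$$
I=\int\sum_{x_0,\dots,x_k\in\Lambda}\rho((x_0)_G)\,
\Phi\big((x_0^{-1}x_1)_G,\dots,(x_0^{-1}x_k)_G\big)\prod_{i=0}^kw(x_i)^{r_i}\,dm_\Gamma(\Lambda).
$$
Write $x_i=x_0t_i$ with $t_i\in\Gamma$, and apply (7) to the sum over $x_0$. This gives
$$
I=c_\Gamma\sum_{t\in\Gamma^k}\Phi(t_G)\Psi_v(t_H),\qquad
\Psi_v(h_1,\dots,h_k)=\int_Hv(h)^{r_0}\prod_{i=1}^kv(hh_i)^{r_i}\,dh. \tag{8}
$$
The function $\Psi_v$ is continuous, because translation is continuous in $L^1(H)$. The $\Psi_{v_n}$ are supported in a common compact set. Replacing one factor at a time gives $\|\Psi_{v_n}-\Psi_v\|_\infty=O(\|v_n-v\|_1)$. So the unweighted Lemma 2, applied to $\Gamma_n^k\to\Gamma^k$ in $L^k$, shows that $I(\Gamma_n,v_n)\to I(\Gamma,v)$.

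For $k=1$, $r_0=r_1=1$ and $\Phi=f$, the quantity $I$ is $\gamma_{\Gamma,v}(f)$. This proves the first assertion.

Each moment of $\eta_{\Gamma,v}$ is a fixed linear combination of quantities $I$, as one sees by expanding a power of $q$ into words. The word $S_{\theta_0}\cdots S_{\theta_k}$ contributes $I$ with $r_0=4$, $r_1=\dots=r_k=3$ and
$$
\Phi(g_1,\dots,g_k)=\prod_{i=0}^k\theta_i(g_i^{-1}g_{i+1}),\qquad g_0=g_{k+1}=e.
$$
The empty word contributes $I$ with $k=0$, $r_0=1$ and $\Phi=1$. Hence all moments converge. By (1) and the Schur test, the measures are supported in a common compact interval. Weierstrass approximation completes the proof of (i).

*Proof of (ii).* For a coset $\Lambda=z\Gamma$, put $P_\Lambda=\{x_G:x\in\Lambda,\ x_H\in W\}$. By (7), almost every $\Lambda$ misses $G\times\partial W$.

If $z\Gamma$ is such a coset and $z_n\to z$, then $P_{z_n\Gamma}\to P_{z\Gamma}$. Indeed, (F2) holds because $W$ is compact and $\Gamma$ is closed. Condition (F1) holds because each point of $z\Gamma$ over $W$ lies over the interior of $W$.

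Since $G\Gamma$ is dense in $L$, we may choose $z_n\in g_n\Gamma$ with $g_n\in G$. Then $P_{z_n\Gamma}=g_nP$, so $P_{z\Gamma}$ belongs to the hull of $P$. Thus $\Lambda\mapsto P_\Lambda$ is $G$-equivariant, and on a set of full measure it is continuous with values in the hull. It therefore sends $m_\Gamma$ to the unique invariant probability measure of the hull.

For $v=1_W$, projection to $G$ is a bijection $\Lambda^+\to P_\Lambda$, and all weights on $\Lambda^+$ equal $1$. This bijection identifies each lifted $S_\theta$ with the corresponding operator on $P_\Lambda$. Formulas (6) and (4) thus become the formulas for $\gamma_P$ and $\eta_P$. ∎
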